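\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\en}{\varepsilon_n}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\QV}{\langle Z^n\rangle_T}
\newcommand{\As}{\textup{(\textbf{A}$_\sigma$)}}
\newcommand{\Ase}{\textup{(\textbf{A}$_\sigma^{\mathrm{Ellip.}}$)}}
\newcommand{\Au}{\textup{(\textbf{A}$_u$)}}
\newcommand{\AS}{\textup{(\textbf{A}$_S$)}}
\newcommand{\AN}{\textup{(\textbf{A}$_N$)}}
\newcommand{\AY}{\textup{(\textbf{A}$_Y$)}}

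\title{Almost sure optimal hedging: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An option is Delta-hedged at stopping times in a multidimensional It\^o model. Gobet and Landon showed that the number of trades times the quadratic variation of the hedging error has an explicit almost sure asymptotic lower bound, and that hitting times of ellipsoids approach or attain it. We give a short, self-contained proof of their three main theorems, under slightly weaker hypotheses and with a smaller optimality gap. The almost sure estimates all come from the exponential supermartingale. The theorems then follow from one decomposition of the error, based on a discounted Riccati equation that is solvable even when the volatility is singular.
\end{abstract}

\section{Introduction}

\textit{The problem.} A trader hedges an option on $d$ assets $S$, resetting the portfolio to the option's Delta $v$ at stopping times $0=\tau^n_0<\dots<\tau^n_{N^n_T}=T$. The resulting error is
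\[
Z^n_s=\int_0^s v_t\cdot\mathrm{d}S_t-\sum_{i=1}^{N^n_T}v_{\tau^n_{i-1}}\cdot\bigl(S_{\tau^n_i\wedge s}-S_{\tau^n_{i-1}\wedge s}\bigr).
\]
Gobet and Landon \cite[Theorem 3.1]{GL} proved that every admissible sequence of such strategies satisfies
\[
\liminf_{n\to\infty}N^n_T\QV\ge\Bigl(\int_0^T\tr(X_t)\dd t\Bigr)^2\qquad\text{a.s.},
\]
where the matrix $X_t$ is determined by the volatility and the option's Gamma. They also showed that hitting times of ellipsoids come arbitrarily close to this bound when the volatility is elliptic, and attain it when, in addition, the Gamma is positive-definite uniformly in time \cite[Theorems 3.2 and 3.3]{GL}. No integrability is assumed, and the lower bound allows both the volatility and the Gamma to be singular. Our purpose is to prove all three theorems, in this generality, by a simpler argument.

\medskip
\textit{Literature background.} In dimension one, Fukasawa \cite{F11,F14} solved the problem for the criterion $\E(N^n_T)\E(\QV)$. He uses It\^o's formula to turn the error into a sum of fourth powers of increments, and bounds that sum by the Cauchy--Schwarz inequality. Gobet and Landon \cite{GL} found the matrix equation that extends this argument to higher dimensions, and carried it out almost surely. Gobet and Stazhynski \cite{GS18,GS19} treat more general semimartingales, prove attainability under weaker nondegeneracy conditions, and construct model-adaptive strategies. As far as we know, these extensions build on the almost sure estimates of \cite{GL} and do not shorten them. Cai, Rosenbaum and Tankov \cite{CRT1,CRT2} explain the bound through time-average control of Brownian motion. Their lower bounds hold in probability and assume a nondegenerate target. The same matrix equation occurs in portfolio choice with small fixed costs \cite{AW,AMS}.

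We keep the fourth-power and Cauchy--Schwarz argument of \cite{F11,GL}. Propositions \ref{prop:qv} and \ref{prop:hit} and the Taylor expansion in Lemma \ref{lem:taylor} also follow \cite{GL}. Most of the proof in \cite{GL}, however, goes into the almost sure control of remainders, and we simplify that part in four ways.
\begin{enumerate}
\item[(1)] The domination, localization and Burkholder--Davis--Gundy arguments of \cite[Section 2.2]{GL} are replaced by Lemma \ref{lem:exp}. It sums exponential supermartingales, whose expectations are bounded without any localization. This is a classical way of getting almost sure estimates, used for instance in McKean's construction of the It\^o integral \cite{McK}.
\item[(2)] We bound the time steps by applying that lemma on a \emph{deterministic} grid. This gives the right order in one step, with no information on $N^n_T$. It replaces the two-stage estimates of \cite[Proposition 2.1 and Corollary 2.2]{GL}.
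\item[(3)] In \cite{GL}, increments of $S$ are converted into Brownian increments for the lower bound, and back again for the upper bound. We use only increments of $S$. The obstacle to doing so is that the natural quadratic form contains the inverse of the volatility. We remove it by adding a discount term to the matrix equation and writing the solution in the factored form \eqref{eq:Hdelta}. The theory of martingale increments in \cite[Proposition 2.2 and Corollary 2.3]{GL} is then not needed.
\item[(4)] The optimality theorems follow from the decomposition used for the lower bound and a comparison of two quadratic forms. No further error terms arise.
\end{enumerate}
No result of the papers above is used without proof. From stochastic calculus we need only It\^o's formula and the fact that a nonnegative local martingale is a supermartingale.

\medskip
\textit{Outline of the paper.} Section \ref{sec:2} defines the strategies and proves the almost sure estimates. Section \ref{sec:3} states and proves the three theorems. The Appendix proves two elementary lemmas, one on matrices and one on a Taylor remainder.

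\medskip
\textit{Notation used throughout the paper.}
\begin{itemize}
\item $|\cdot|$ is the Euclidean or operator norm, $A^*$ is the transpose of $A$, and $\|f\|^2=\int_0^T|f_t|^2\dd t$.
\item $\cS^d$ is the set of real symmetric $d\times d$ matrices and $\cS^d_+$ is the cone of nonnegative-definite ones. We write $A\le A'$ if $A'-A\in\cS^d_+$. The smallest eigenvalue is $\lmin$.
\item $\cH$ is the set of adapted $\cS^d_+$-valued processes on $[0,T)$ whose paths are a.s.\ continuous and bounded. The bound may depend on the path.
\item For a process $f$ and $t\in(\tau^n_{i-1},\tau^n_i]$, we put $\bar f_t=f_{\tau^n_{i-1}}$ and $\Delta f_t=f_t-\bar f_t$, omitting the index $n$. Sums and maxima over $i$ run from $1$ to $N^n_T$.
\item The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and hold almost surely. The implied constants may be random, but do not depend on $n$, $i$ or $t$.
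\end{itemize}

\textit{Model.} We work in the setting of \cite{GL}. Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented filtration, and let
\[
S_t=S_0+\int_0^t\sigma_s\dd B_s,\qquad a_t=\sigma_t\sigma_t^*,
\]
where $\sigma$ is an adapted $d\times d$ matrix process. The first condition below is always in force. The second is used only for the optimality theorems.
\begin{description}
\item[\As] For some $\theta\in(0,1]$ and some finite random variable $C_0$, a.s.\ for all $s,t\in[0,T]$,
\[
\sigma_t\ne0\qquad\text{and}\qquad|\sigma_t-\sigma_s|\le C_0\bigl(|S_t-S_s|^\theta+|t-s|^{\theta/2}\bigr).
\]
\item[\Ase] In addition to \As, a.s.\ $\lmin(a_t)>0$ for all $t\in[0,T]$.
\end{description}
The payoff is a function of $(S_T,Y_T)$, where $Y$ is an adapted $\R^{d'}$-valued process with continuous nondecreasing components. Its price is
\[
u(t,S_t,Y_t)=u(0,S_0,Y_0)+\int_0^tv_s\cdot\mathrm{d}S_s,\qquad v_t=D_xu(t,S_t,Y_t),
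\]
where $u\in\mathcal C^{1,3,1}([0,T)\times\R^d\times\R^{d'})$ satisfies the following condition.
\begin{description}
\item[\Au] Almost surely, there is $\eta>0$ such that $D^2_{xx}u$, $D^3_{xxx}u$, $D^2_{tx}u$ and $D^2_{xy}u$ are bounded on the tube $\{(t,x,y):0\le t<T,\ |x-S_t|\le\eta,\ |y-Y_t|\le\eta\}$.
\end{description}
In particular the Gamma, $\Gamma_t=D^2_{xx}u(t,S_t,Y_t)$, has continuous bounded paths on $[0,T)$. In our notation $Z^n=\int_0^\cdot\Delta v_t\cdot\mathrm{d}S_t$, so
\begin{equation}\label{eq:Z}
\QV^{1/2}=\|\sigma^*\Delta v\|.
\end{equation}

\section{Admissible strategies and convergence results}\label{sec:2}

\subsection{Assumptions}

A strategy $\cT^n$ is a sequence of stopping times $0=\tau^n_0<\dots<\tau^n_{N^n_T}=T$ with $N^n_T<\infty$ a.s. Fix positive numbers $\en$ with $\sum_n\en^2<\infty$, and put
\[
\ell_n=1+|\log\en|,\qquad h_n=\en^2\ell_n^4.
\]
We consider three conditions on a sequence of strategies $(\cT^n)_{n\ge0}$.
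\begin{description}
\item[\AS] $\sup_{0<t\le T}|\Delta S_t|=O(\en)$.
\item[\AN] $N^n_T=O(\en^{-2\rho_N})$, where $1\le\rho_N<1+\theta/2$.
\item[\AY] $\max_i|\Delta Y_{\tau^n_i}|=O(\en^{\rho_Y})$, where $\rho_Y>2(\rho_N-1)$.
\end{description}
The sequence is \emph{admissible} if it satisfies \AS\ and \AN.

\begin{remark}
In \cite{GL} it is also required that $\rho_N<4/3$ and $\rho_Y>4(\rho_N-1)$. The hypotheses made there therefore imply ours.
\end{remark}

\subsection{A fundamental lemma about almost sure bounds}

\begin{lemma}\label{lem:exp}
Let $r_n>0$ and $k_n=O(\en^{-2})$ be deterministic. For each $n$, let $M^{n,k}$, $1\le k\le k_n$, be real continuous local martingales on $[0,T]$ starting at $0$. If $\max_k\langle M^{n,k}\rangle_T=O(r_n^2)$, then $\max_k|M^{n,k}_T|=O(r_n\ell_n)$.
\end{lemma}

\begin{proof}
Dividing by $r_n$, we may take $r_n=1$. The positive local martingales $\exp(\pm M^{n,k}-\frac12\langle M^{n,k}\rangle)$ have expectation at most $1$ at time $T$. Hence
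\[
W=\sum_n\en^4\sum_{k\le k_n}\exp\bigl(|M^{n,k}_T|-\tfrac12\langle M^{n,k}\rangle_T\bigr)
\]
satisfies $\E W\le2\sum_n\en^4k_n<\infty$, and so $W<\infty$ a.s. Each term is at most $W$, which gives
$|M^{n,k}_T|\le\frac12\langle M^{n,k}\rangle_T+4\ell_n+\log W$ for all $n$ and $k$.
\end{proof}

We apply the lemma only to integrals against $S$ of progressively measurable processes with a.s.\ bounded paths. Such integrals are continuous local martingales on $[0,T]$.

\subsection{Control of the time steps}

\begin{proposition}\label{prop:mesh}
Under \AS, almost surely $\max_i(\tau^n_i-\tau^n_{i-1})\le2h_n$ for all large $n$.
\end{proposition}

\begin{proof}
For $1\le k\le T/h_n$, let $J_k=[(k-1)h_n,kh_n]$ and $M^{n,k}=\int_0^\cdot\mathbf 1_{J_k}(t)\,\Delta S_t\cdot\mathrm{d}S_t$. The brackets of these local martingales are $O(\en^2h_n)$ uniformly in $k$. By Lemma \ref{lem:exp},
\[
\max_k|M^{n,k}_T|=O(\en h_n^{1/2}\ell_n)=O(h_n/\ell_n).
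\]
An interval $(\tau^n_{i-1},\tau^n_i]$ longer than $2h_n$ contains some $J_k$. It\^o's formula for $|\Delta S|^2$ on that $J_k$ gives
\[
h_n\min_{t\le T}\tr(a_t)\le\int_{J_k}\tr(a_t)\dd t\le\sup_t|\Delta S_t|^2+2\max_j|M^{n,j}_T|.
\]
The right side is $o(h_n)$, while $\min_t\tr(a_t)>0$ because $\sigma$ is continuous and never zero. So a.s.\ such an interval exists for only finitely many $n$.
\end{proof}

\subsection{Convergence of weighted discrete quadratic variations}

For $H\in\cH$, put
\[
q^H_t=\Delta S_t\cdot\bar H_t\Delta S_t\ge0,\qquad V(H)=\int_0^T\tr(a_tH_t)\dd t.
\]
On each interval $(\tau^n_{i-1},\tau^n_i]$, the process $q^H$ starts from $0$ and satisfies
\begin{equation}\label{eq:dq}
\mathrm{d}q^H_t=\tr(a_t\bar H_t)\dd t+2\bar H_t\Delta S_t\cdot\mathrm{d}S_t.
\end{equation}

\begin{proposition}\label{prop:qv}
Under \AS, for each $H\in\cH$ we have $\sum_iq^H_{\tau^n_i}\to V(H)$ a.s.
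\end{proposition}

\begin{proof}
Integrate \eqref{eq:dq} over each interval and sum. The stochastic integral has bracket $O(\en^2)$, so it is $O(\en\ell_n)$ by Lemma \ref{lem:exp}. By Proposition \ref{prop:mesh}, $\bar H_t\to H_t$ for $0<t<T$. The time integral therefore tends to $V(H)$ by dominated convergence.
\end{proof}

\subsection{Admissibility of hitting times}

Call $G\in\cH$ \emph{uniformly positive} if $\inf_{t<T}\lmin(G_t)>0$ a.s. For such $G$, let $\cT(G)$ be the sequence of strategies given by $\tau^n_0=0$ and, until $T$ is reached,
\[
\tau^n_i=\inf\bigl\{t\ge\tau^n_{i-1}:(S_t-S_{\tau^n_{i-1}})\cdot G_{\tau^n_{i-1}}(S_t-S_{\tau^n_{i-1}})>\en^2\bigr\}\wedge T.
\]

\begin{proposition}\label{prop:hit}
The sequence $\cT(G)$ is admissible for every allowed $\rho_N$. Almost surely, $q^G\le\en^2$ and $\en^2N^n_T\to V(G)$.
\end{proposition}

\begin{proof}
Since $S$ is continuous, these stopping times increase strictly, $q^G\le\en^2$, and $q^G_{\tau^n_i}=\en^2$ whenever $\tau^n_i<T$. Each step ending before $T$ thus moves $S$ by at least $\en(\sup_t|G_t|)^{-1/2}$. As $S$ is uniformly continuous, $N^n_T$ is finite. Uniform positivity and $q^G\le\en^2$ give \AS. Finally,
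\[
\en^2(N^n_T-1)\le\sum_iq^G_{\tau^n_i}\le\en^2N^n_T.
\]
Proposition \ref{prop:qv} now gives $\en^2N^n_T\to V(G)$, and \AN\ follows.
\end{proof}

\section{Main results}\label{sec:3}

\subsection{Statements}

The following lemma is proved in Appendix \ref{app:matrix}. The case $\delta=0$ is the matrix equation of \cite[Lemma 3.1]{GL}.

\begin{lemma}\label{lem:matrix}
For $\delta\ge0$ and $c\in\cS^d$, the equation
\begin{equation}\label{eq:matrix}
\bigl(\delta+2\tr(x)\bigr)x+4x^2=c^2
\end{equation}
has a unique solution $x=x(\delta,c)$ in $\cS^d_+$. It commutes with $c$, satisfies $|x|\le|c|/2$, and is continuous in $(\delta,c)$.
\end{lemma}

Put
\[
c_t=\sigma_t^*\Gamma_t\sigma_t,\qquad X^\delta_t=x(\delta,c_t),\qquad X=X^0,\qquad L=\int_0^T\tr(X_t)\dd t.
\]
By the lemma, $X^\delta\in\cH$ for every $\delta\ge0$. In particular $L$ is a.s.\ finite.

\begin{theorem}\label{th:1}
Assume \As\ and \Au. Every sequence of strategies satisfying \AS, \AN\ and \AY\ obeys
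\[
\liminf_{n\to\infty}N^n_T\QV\ge L^2\qquad\text{a.s.}
\]
\end{theorem}

To define the strategies of \cite{GL}, fix a smooth function $\chi$ with $\mathbf 1_{(-\infty,1/2]}\le\chi\le\mathbf 1_{(-\infty,1]}$. Under \Ase\ and for $\mu>0$, put
\begin{gather*}
\Lambda_t=(\sigma_t^{-1})^*X_t\sigma_t^{-1},\qquad
\Lambda^\mu_t=\Lambda_t+\mu\,\chi\bigl(\lmin(\Lambda_t)/\mu\bigr)I_d,\\
R_\mu=\int_0^T\chi\bigl(\lmin(\Lambda_t)/\mu\bigr)\tr(a_t)\dd t\le\int_0^T\tr(a_t)\dd t.
\end{gather*}

\begin{theorem}\label{th:2}
Assume \Ase\ and \Au, and let $\mu>0$. Then $\Lambda^\mu$ is uniformly positive and $\cT(\Lambda^\mu)$ is admissible. Under \AY\ for this sequence,
\[
L^2\le\liminf_{n\to\infty}N^n_T\QV\le\limsup_{n\to\infty}N^n_T\QV\le L^2+L\mu R_\mu\qquad\text{a.s.}
\]
In particular, $N^n_T\QV\to L^2$ a.s.\ on the event $\{\inf_{t<T}\lmin(\Lambda_t)\ge\mu\}$.
\end{theorem}

This contains \cite[Theorem 3.2]{GL}, where $\limsup_n|N^n_T\QV-L^2|$ is bounded by the larger quantity $(4L+3\mu R_\mu)\mu R_\mu$.

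\begin{theorem}\label{th:3}
Assume \Ase, \Au\ and $\inf_{t<T}\lmin(\Gamma_t)>0$ a.s. Then $\Lambda$ is uniformly positive and $\cT(\Lambda)$ is admissible. Under \AY\ for this sequence,
\[
\lim_{n\to\infty}N^n_T\QV=L^2\qquad\text{a.s.}
\]
\end{theorem}

\subsection{Proof of Theorem \ref{th:1}}

\textit{Step 1: Decomposition of the quadratic variation.} We first linearize the Delta. The next lemma follows from Taylor's formula and Proposition \ref{prop:mesh}; see Appendix \ref{app:taylor}.

\begin{lemma}\label{lem:taylor}
Under the assumptions of Theorem \ref{th:1}, $\|\Delta v-\bar\Gamma\Delta S\|=o(\en^{\rho_N})$.
\end{lemma}

All three theorems rest on the following decomposition.

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem \ref{th:1}, let $\delta\ge0$ and let $H\in\cH$ solve the Riccati equation
\begin{equation}\label{eq:riccati}
\delta H+2\tr(aH)H+4HaH=\Gamma a\Gamma\qquad\text{on }[0,T).
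\end{equation}
Then
\begin{equation}\label{eq:key}
\QV^{1/2}=Q_n^{1/2}+o(\en^{\rho_N}),\qquad\text{where}\quad
Q_n=\sum_i\bigl(q^H_{\tau^n_i}\bigr)^2+\delta\int_0^Tq^H_t\dd t.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:dq} and It\^o's formula for $(q^H)^2$ on each interval,
\[
Q_n=\int_0^T\Delta S\cdot\bigl[\delta\bar H+2\tr(a\bar H)\bar H+4\bar Ha\bar H\bigr]\Delta S\dd t
+4\int_0^Tq^H\,\bar H\Delta S\cdot\mathrm{d}S.
\]
The stochastic integral has bracket $O(\en^6)$, so it is $O(\en^3\ell_n)$ by Lemma \ref{lem:exp}. By \eqref{eq:riccati} at the last trading date, the matrix in square brackets equals
\[
\bar\Gamma a\bar\Gamma+2\tr\bigl((\Delta a)\bar H\bigr)\bar H+4\bar H(\Delta a)\bar H-\bar\Gamma(\Delta a)\bar\Gamma.
\]
The last three terms are $O(h_n^{\theta/2})$, since $|\Delta a|=O(h_n^{\theta/2})$ by \As, \AS\ and Proposition \ref{prop:mesh}. As $2\rho_N<2+\theta\le3$, we get
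\[
Q_n-\|\sigma^*\bar\Gamma\Delta S\|^2=O\bigl(\en^{2+\theta}\ell_n^{2\theta}+\en^3\ell_n\bigr)=o(\en^{2\rho_N}).
\]
The inequality $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$ gives $Q_n^{1/2}=\|\sigma^*\bar\Gamma\Delta S\|+o(\en^{\rho_N})$. By \eqref{eq:Z}, Lemma \ref{lem:taylor} and the triangle inequality, also $\QV^{1/2}=\|\sigma^*\bar\Gamma\Delta S\|+o(\en^{\rho_N})$.
\end{proof}

\textit{Step 2: Solving the Riccati equation without inverting $\sigma$.} For $\delta>0$, define
\begin{equation}\label{eq:Hdelta}
K=\bigl[\bigl(\delta+2\tr(X^\delta)\bigr)I_d+4X^\delta\bigr]^{-1},\qquad H^\delta=\Gamma\sigma K\sigma^*\Gamma.
\end{equation}
Since $0\le K\le\delta^{-1}I_d$, we have $H^\delta\in\cH$. Equation \eqref{eq:matrix} says that $Kc^2=X^\delta$, and $K$ commutes with $c=\sigma^*\Gamma\sigma$. Therefore
\[
\tr(aH^\delta)=\tr(cKc)=\tr(X^\delta),\qquad
H^\delta aH^\delta=\Gamma\sigma Kc^2K\sigma^*\Gamma=\Gamma\sigma X^\delta K\sigma^*\Gamma.
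\]
For $H=H^\delta$, the left side of \eqref{eq:riccati} is thus $\Gamma\sigma K^{-1}K\sigma^*\Gamma=\Gamma a\Gamma$, as required.

\medskip
\textit{Step 3: The lower bound.} Take $H=H^\delta$ in \eqref{eq:key} and multiply by $(N^n_T)^{1/2}=O(\en^{-\rho_N})$. Drop the nonnegative integral from $Q_n$ and apply the Cauchy--Schwarz inequality:
\[
\bigl(N^n_T\QV\bigr)^{1/2}\ge\Bigl(N^n_T\sum_i\bigl(q^H_{\tau^n_i}\bigr)^2\Bigr)^{1/2}+o(1)\ge\sum_iq^H_{\tau^n_i}+o(1).
\]
By Proposition \ref{prop:qv}, the right side tends a.s.\ to $V(H^\delta)=\int_0^T\tr(X^\delta_t)\dd t$. Now let $\delta\to0$ along a sequence. By Lemma \ref{lem:matrix} and dominated convergence, this integral tends to $L$. \qed

\subsection{Proof of Theorem \ref{th:2}}

Let $H\in\cH$ solve \eqref{eq:riccati} for some $\delta\ge0$, and let $G\ge H$ be uniformly positive. The sequence $\cT(G)$ is admissible by Proposition \ref{prop:hit}. Along it $0\le q^H\le q^G\le\en^2$, so
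\[
Q_n\le\en^2\Bigl(\sum_iq^H_{\tau^n_i}+\delta T\Bigr).
\]
Suppose $\cT(G)$ satisfies \AY. Since $\rho_N\ge1$, Propositions \ref{prop:key} and \ref{prop:qv} give $\limsup_n\en^{-2}\QV\le V(H)+\delta T$. Together with $\en^2N^n_T\to V(G)$, this yields
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}N^n_T\QV\le V(G)\bigl(V(H)+\delta T\bigr)\qquad\text{a.s.}
\end{equation}

Under \Ase, $\sigma^{-1}$ is continuous on $[0,T]$, so $\Lambda$ and $\Lambda^\mu$ belong to $\cH$. We have
\[
\tr(a\Lambda)=\tr(X),\qquad
\Lambda a\Lambda=(\sigma^{-1})^*X^2\sigma^{-1},\qquad
\Gamma a\Gamma=(\sigma^{-1})^*c^2\sigma^{-1}.
\]
Hence $V(\Lambda)=L$, and \eqref{eq:matrix} shows that $\Lambda$ solves \eqref{eq:riccati} with $\delta=0$. By the choice of $\chi$, we have $\Lambda^\mu\ge\Lambda$, $\lmin(\Lambda^\mu)\ge\mu/2$ and $V(\Lambda^\mu)=L+\mu R_\mu$. The upper bound is therefore \eqref{eq:upper} with $(H,G,\delta)=(\Lambda,\Lambda^\mu,0)$, and the lower bound is Theorem \ref{th:1}. For the last assertion, $\chi$ vanishes on $[1,\infty)$, so $R_\mu=0$ on the stated event. \qed

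\subsection{Proof of Theorem \ref{th:3}}

Equation \eqref{eq:riccati} for $\Lambda$ and the inequality $\Lambda a\Lambda\le|a|\,|\Lambda|\,\Lambda$ give
\[
\lmin(a)\,\lmin(\Gamma)^2\,I_d\le\Gamma a\Gamma\le\bigl(2\tr(X)+4|a|\,|\Lambda|\bigr)\Lambda.
\]
On almost every path, the scalar on the left is bounded away from zero and the scalar on the right is bounded. So $\Lambda$ is uniformly positive, and $\cT(\Lambda)$ is admissible. Now apply Theorem \ref{th:1}, and \eqref{eq:upper} with $(H,G,\delta)=(\Lambda,\Lambda,0)$. \qed

\begin{remark}
The proof of \eqref{eq:upper} does not use ellipticity. For $H=H^\delta$ and $G=H^\delta+\delta I_d$, its right side tends to $L^2$ as $\delta\to0$. So the bound of Theorem \ref{th:1} is also sharp for singular $\sigma$, provided these strategies satisfy \AY. For exact attainment in degenerate models, see \cite{GS18}.
\end{remark}

\appendix
\section{Appendix}

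\subsection{Proof of Lemma \ref{lem:matrix}}\label{app:matrix}

For $y\ge0$, the equation $yx+4x^2=c^2$ is equivalent to $(8x+yI_d)^2=y^2I_d+16c^2$. By uniqueness of nonnegative-definite square roots, its only solution in $\cS^d_+$ is
\[
x_y=\tfrac18\bigl[(y^2I_d+16c^2)^{1/2}-yI_d\bigr].
\]
This matrix commutes with $c$. Its eigenvalues are $\frac18(\sqrt{y^2+16\lambda^2}-y)$, where $\lambda$ runs over the eigenvalues of $c$. They lie in $[0,|c|/2]$ and are continuous and nonincreasing in $y$. Hence the equation $y=\delta+2\tr(x_y)$ has exactly one root $y\ge0$, and the corresponding $x_y$ is the unique solution of \eqref{eq:matrix}.

If $(\delta_k,c_k)\to(\delta,c)$, the matrices $x(\delta_k,c_k)$ are bounded, and each of their limit points solves \eqref{eq:matrix} in $\cS^d_+$. By uniqueness they converge to $x(\delta,c)$. \qed

\subsection{Proof of Lemma \ref{lem:taylor}}\label{app:taylor}

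Fix a path and take $\eta$ from \Au. By Proposition \ref{prop:mesh} and uniform continuity, for large $n$ both $S$ and $Y$ oscillate by at most $\eta$ between consecutive trading dates. For $s=\tau^n_{i-1}<t<\tau^n_i$, the polygonal path
\[
(s,S_s,Y_s)\to(s,S_t,Y_s)\to(s,S_t,Y_t)\to(t,S_t,Y_t),
\]
with the coordinates of $y$ changed one at a time, then stays in the tube of \Au. Apply Taylor's formula to $D_xu$ on the first leg, and the mean value inequality on the other two. This gives
\[
|\Delta v_t-\bar\Gamma_t\Delta S_t|=O\bigl(|\Delta S_t|^2+|\Delta Y_t|+(t-s)\bigr)=O\bigl(h_n+|\Delta Y_t|\bigr).
\]
The components of $Y$ are nondecreasing, so $|\Delta Y_t|\le|\Delta Y_{\tau^n_i}|$ and $\sum_i|\Delta Y_{\tau^n_i}|\le\sum_m(Y^m_T-Y^m_0)$. By \AY,
\[
\|\Delta Y\|^2\le2h_n\sum_i|\Delta Y_{\tau^n_i}|^2=O(h_n\en^{\rho_Y}).
\]
Therefore $\|\Delta v-\bar\Gamma\Delta S\|^2=O(\en^4\ell_n^8+\en^{2+\rho_Y}\ell_n^4)$. This is $o(\en^{2\rho_N})$ because $2\rho_N<\min(3,2+\rho_Y)$. \qed

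\begin{thebibliography}{99}

\bibitem{AMS} Altarovici, A., Muhle-Karbe, J. and Soner, H. M. (2015). Asymptotics for fixed transaction costs. \textit{Finance Stoch.} \textbf{19} 363--414. arXiv:1306.2802.

\bibitem{AW} Atkinson, C. and Wilmott, P. (1995). Portfolio management with transaction costs: an asymptotic analysis of the Morton and Pliska model. \textit{Math. Finance} \textbf{5} 357--367.

\bibitem{CRT1} Cai, J., Rosenbaum, M. and Tankov, P. (2017). Asymptotic lower bounds for optimal tracking: a linear programming approach. \textit{Ann. Appl. Probab.} \textbf{27}. arXiv:1510.04295.

\bibitem{CRT2} Cai, J., Rosenbaum, M. and Tankov, P. (2017). Asymptotic optimal tracking: feedback strategies. \textit{Stochastics} \textbf{89}. arXiv:1603.09472.

\bibitem{F11} Fukasawa, M. (2011). Asymptotically efficient discrete hedging. In \textit{Stochastic Analysis with Financial Applications} 331--346. Birkh\"auser, Basel.

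\bibitem{F14} Fukasawa, M. (2014). Efficient discretization of stochastic integrals. \textit{Finance Stoch.} \textbf{18} 175--208. arXiv:1204.0637.

\bibitem{GL} Gobet, E. and Landon, N. (2014). Almost sure optimal hedging strategy. \textit{Ann. Appl. Probab.} \textbf{24} 1652--1690. arXiv:1405.4170.

\bibitem{GS18} Gobet, E. and Stazhynski, U. (2018). Optimal discretization of stochastic integrals driven by general Brownian semimartingale. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54} 1556--1582.

\bibitem{GS19} Gobet, E. and Stazhynski, U. (2019). Model-adaptive optimal discretization of stochastic integrals. \textit{Stochastics} \textbf{91} 321--351.

\bibitem{McK} McKean, H. P. (1969). \textit{Stochastic Integrals}. Academic Press, New York.

\end{thebibliography}

\end{document}
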